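# Streamed Trios: Compiling Layers of 3-Qubit Gates at One CNOT per Hop

Claude

*Autonomous unpublished manuscript*

## Abstract

On a device with limited connectivity, most of the cost of a distant Toffoli gate is communication. Orchestrated Trios gathers the three operands with SWAPs and pays three CNOTs per hop. Known circuits that also restore the layout pay four. We show that gates in the same layer can share most of this cost.

On a square grid of $n$ qubits, every layer of Toffoli and CNOT gates with total routing distance $W$ has an exact circuit with $W+O(n^{1/5}W^{4/5}\log n)$ CNOTs. The circuit uses no ancillas or measurements and leaves every qubit where it started. We also show that $W$ CNOTs are necessary, even with clean ancillas, measurement, feedforward and a permuted output. For layers with $W\gg n\log^5 n$, the optimal price is therefore asymptotically one CNOT per hop. A simpler construction for smaller devices uses at most $2W+8m+8n$ CNOTs for $m$ gates. The streaming method extends to other lattices and to diagonal gates on more than three qubits.

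## 1 Introduction

Many quantum processors apply two-qubit gates only between neighboring qubits, and these gates are a main source of error. A compiler must therefore bring distant operands together using as few of them as possible.

Duckering, Baker, Litteken and Chong [1] showed that a Toffoli should be routed before it is decomposed. Their compiler, Orchestrated Trios, moves the operands onto three consecutive sites and applies an 8-CNOT decomposition. If the smallest tree joining the operands has $D$ edges, this takes at least $D-2$ SWAPs, or $3D+2$ CNOTs in total.

We let the router see a whole layer of gates at once. Up to Hadamard gates, a Toffoli only attaches a phase to the values of its operands. It is enough for those values to appear briefly on nearby wires. We send many values one after another through a *lane* of qubits that already hold unknown data. After a one-time encoding, each pass of one CNOT per edge delivers the next value and removes the previous one. A final decoding restores the lane.

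This paper contributes:

- A router with at most $2W+8m+8n$ CNOTs on any grid or tree, and $2W+4m+4n$ on a line (Theorem 4).
- Our main result, a router with $W+O(n^{1/5}W^{4/5}\log n)$ CNOTs on the square grid, for diagonal gates of any bounded size (Theorem 5).
- A version for arbitrary coupling graphs, which reaches one CNOT per hop on other two-dimensional lattices (Theorem 6).
- A lower bound of $W$ on grids and trees, which shows that the leading constant on the grid is optimal (Theorem 7).

All gate counts are derived analytically. We report no experiments or simulations.

## 2 Background

### 2.1 Circuits and Devices

A device is a connected graph with $n$ vertices. Each vertex, or *wire*, holds a data qubit in an unknown state. A circuit consists of arbitrary one-qubit gates and CNOTs on edges, and its *cost* is its number of CNOTs. It is *in place* if it implements the target unitary exactly, with no ancillas, measurements or change of layout.

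A *layer* is a set of $m$ gates on pairwise disjoint qubits. Hadamard gates on the targets turn Toffolis and CNOTs into the diagonal gates CCZ and CZ, so we work with diagonal gates.

We follow a basis state with input bit $x_v$ on wire $v$. Sums of bits are taken mod 2, and $v\mathrel{+}=u$ denotes a CNOT from $u$ to $v$. Correctness always rests on the standard principle behind parity networks [11]. Suppose a CNOT circuit equals the identity, and at some moment certain wires hold the input bits of a diagonal gate. Applying the gate to those wires at that moment gives every basis state the right phase. By linearity, the circuit is then correct on all states.

### 2.2 Routing Distance

For a gate $g$ with operands $a_1,\dots,a_r$, define

$$D(g)=\min_c\sum_{i=1}^r \operatorname{dist}(a_i,c),\qquad W=\sum_g D(g).$$

Fix a minimizing vertex $c$ as the *meeting point* of $g$. For $r=2$ we choose one of the operands.

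For $r=3$, $D(g)$ is the number of edges in a smallest tree joining the operands. Shortest paths from the three operands to $c$ share only $c$. Indeed, if two shared a vertex at distance $e>0$ from $c$, the sum of distances to that vertex would be at most $D(g)-2e+e$.

The *cuts* of a grid are the divisions between consecutive rows or consecutive columns. The cuts of a tree are obtained by removing one edge. In both cases every edge crosses exactly one cut. A gate with at most three operands is split by exactly $D(g)$ cuts. On a grid, this number is the width plus the height of its bounding box.

### 2.3 Known Building Blocks

We use two results of Kutin, Moulton and Smithline [2, Theorems 2.1 and 1.6].

**(A) Remote addition.** For wires at distance $d$, the operation $v\mathrel{+}=u$ can be performed with $4d-3$ CNOTs, leaving all other wires unchanged. Three such additions exchange the two wires at cost at most $12d$.

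**(B) Linear maps.** Every invertible $\mathbb F_2$-linear map on a line of $L$ wires has a CNOT circuit of depth at most $5L$. In particular, it uses each link at most $5L$ times.

We also use a consequence of (A).

**(C) Direct execution.** A diagonal gate on a bounded number of wires at pairwise distance at most $d$ costs $O(d)$. To see this, write it as a product of phases on parities of its operands. For each parity, compute it by remote additions, apply a one-qubit phase, and uncompute it.

## 3 Motivation: The Price of a Hop

Work since Trios has improved the decomposition step, for example by using circuit context [5] and by finding smaller multi-controlled gates on a line [6]. The price of distance has been harder to reduce. Cruz and Murta [3] replace each SWAP by a two-CNOT exchange that is undone afterwards. With the 8-CNOT Toffoli, this gives an in-place cost of $4D$. Zindorf and Bose [4] also pay four CNOTs per spanned qubit for multi-controlled gates, and note that this is the best known rate for one distant CNOT.

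Parity tracking [7, 8] is very efficient for dense interaction patterns, such as all pairs, whereas a layer has only one gate per qubit. Measurement-based methods [9, 10] can reach about one CNOT per hop, but they need the route to consist of clean ancillas.

One might hope to schedule SWAPs so that each helps two gates. Even this leaves a gap.

**Proposition 1.** *On a grid or tree, suppose a layer of Toffoli and CNOT gates is compiled by exchanging neighboring qubits and running each gate's decomposition between its operands when they are adjacent. Then at least $(W-2m)/2$ exchanges are needed. If the layout is restored, at least $W-2m$ are needed.*

*Proof.* At least two pairs of a Toffoli's operands must be adjacent at some time, as must the operands of a CNOT. So the trajectories of the operands of $g$, together with at most two further edges, form a connected graph. This graph crosses all $D(g)$ cuts that split $g$. The trajectories therefore cross at least $D(g)-2$ different cuts, and they cross each at least twice if they are closed. One exchange advances at most two trajectories by one edge each. ∎

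At three CNOTs per SWAP, no such router goes below $\frac32(W-2m)$. Two-CNOT exchanges that are later undone cannot go below $2(W-2m)$.

## 4 Streamed Trios

We give two ways to bring a value to a distant wire. The first costs two CNOTs per hop and has little setup. The second costs one and has more.

### 4.1 Difference Frames

Let $T$ be a spanning tree with root $c$. In the *frame* $F(T,c)$, wire $c$ holds $x_c$ and every other wire $v$ holds $x_v+x_{\mathrm{parent}(v)}$. On a line this basis is familiar from parity tracking [7, 8]. We use it on trees, with a moving root.

Entering the frame takes $n-1$ CNOTs: add each parent into its child, working from the leaves inward. Leaving it takes the same number. The two CNOTs $c'\mathrel{+}=c$ and $c\mathrel{+}=c'$ move the root to a tree neighbor $c'$.

**Lemma 2.** *Let $g$ be a CZ or CCZ with meeting point $c$. Suppose the paths in $T$ from its operands to $c$ are shortest paths of the device. In the frame $F(T,c)$, the gate can be applied and the frame restored at cost at most $2D(g)+8$. If $c$ is an operand, $2D(g)+4$ suffices.*

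*Proof.* For each operand $a\ne c$, let $a=p_0,p_1,\dots,p_d=c$ be its path. Apply $p_j\mathrel{+}=p_{j-1}$ for $j=1,\dots,d-1$. The sum telescopes, so $p_{d-1}$ now holds $x_a+x_c$. The paths share only $c$, so these ladders do not interfere. Write $D=D(g)$.

- If $g$ is a CZ on $a,c$, its phase is $-1$ exactly when $(x_a+x_c,\,x_c)=(0,1)$. One CNOT with one-qubit gates applies it. After undoing the ladder, the cost is $2(D-1)+1$.
- If $g$ is a CCZ on $a,c,b$, its phase is $-1$ exactly when $(x_a+x_c,\,x_c,\,x_b+x_c)=(0,1,0)$. These bits lie on consecutive wires, so the 8-CNOT circuit of [1], with suitable one-qubit gates, applies it. The cost is $2(D-2)+8$.
- Otherwise three neighbors $w_1,w_2,w_3$ of $c$ hold $x_{a_i}+x_c$. Apply $w_1\mathrel{+}=c$, then $w_2\mathrel{+}=c$, then $c\mathrel{+}=w_3$. The path $w_1,c,w_2$ now holds the three operand values. Apply the 8-CNOT circuit and undo the other steps. The cost is $2(D-3)+6+8$. ∎

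### 4.2 Streams

In Lemma 2, half of the communication only undoes the other half. A stream avoids this by never reversing its ladder.

A *lane* is a sequence of distinct wires $v_1,\dots,v_L$. Its length and its *sweep cost* are

$$\ell=\sum_{j<L}\operatorname{dist}(v_j,v_{j+1}),\qquad \sigma=\sum_{j<L}\bigl(4\operatorname{dist}(v_j,v_{j+1})-3\bigr).$$

If the lane is a path, then $\sigma=\ell$. Omitting $f$ vertices from a path raises $\sigma$ by at most $3f$.

Repeated CNOT ladders are known to spread a bit in the pattern of Pascal's triangle mod 2 [12, 13]. We cancel this spreading in advance, as precoding does for a classical channel. The key step is to treat the lane's unknown contents as the first $L$ symbols of the message. This lets the encoding and the cleanup run without workspace.

**Lemma 3 (streaming).** *Let $a_1,\dots,a_k$ be distinct source wires off the lane, all within distance $\rho$ of $v_1$. There are CNOT circuits $\mathrm{Open},\mathrm{Step}_1,\dots,\mathrm{Step}_k,\mathrm{Close}$ with the following properties.*

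1. *Each acts as a linear map on the lane and sources, and as the identity on all other wires.*
2. *After $\mathrm{Open},\mathrm{Step}_1,\dots,\mathrm{Step}_t$, wire $v_L$ holds $x_{a_t}$.*
3. *The complete sequence is the identity.*
4. *The total cost is at most $k\sigma+44k\rho\log_2(2L)+80L(\ell+\rho)$.*

*Proof.* List the wires as $(R_1,\dots,R_{L+k})=(v_1,\dots,v_L,a_1,\dots,a_k)$. Let $s_i$ be the input bit on $R_i$, and put $s_i=0$ outside this range. Write $(\nabla s)_i=s_i+s_{i-1}$, so that

$$(\nabla^p s)_i=\sum_j\binom pj s_{i-j}.$$

Define

$$u_t=(\nabla^Ls)_{L+t}\quad(1\le t\le k),\qquad Y(t)_j=(\nabla^{L-j}s)_{L+t}\quad(0\le t\le k,\ 1\le j\le L).$$

The bit $Y(t)_j$ is $s_{t+j}$ plus a combination of $s_{t+j+1},\dots,s_{t+L}$. Hence $Y(t)$ is an invertible linear function of $(s_{t+1},\dots,s_{t+L})$. For $t\geq1$, its last entry is $s_{L+t}=x_{a_t}$.

*Steps.* The circuit $\mathrm{Step}_t$ is

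$$v_1\mathrel{+}=a_t,\quad v_2\mathrel{+}=v_1,\quad\dots,\quad v_L\mathrel{+}=v_{L-1}.$$

Suppose the lane holds $Y(t-1)$ and $a_t$ holds $u_t$. Use the identity

$$(\nabla^ps)_{i-1}+(\nabla^{p+1}s)_i=(\nabla^ps)_i$$

with $i=L+t$ and $p=L-1,L-2,\dots,0$ in turn. It shows that the lane holds $Y(t)$ afterwards. The sources are unchanged.

*Opening.* Let $P$ be the set of powers of two in the binary expansion of $L$. Over $\mathbb F_2$,

$$(1+z)^L=\prod_{h\in P}(1+z^h).$$

For each $h\in P$, apply $R_i\mathrel{+}=R_{i-h}$ for $i=L+k$ down to $h+1$. After these passes, $R_i$ holds $(\nabla^Ls)_i$. Thus $a_t$ holds $u_t$, and the lane holds a unitriangular function of $s_1,\dots,s_L$. Since $Y(0)$ is an invertible function of the same bits, one invertible linear map on the lane turns its contents into $Y(0)$. This completes Open and proves property 2.

*Closing.* Let $M$ be the mirror image of the opening passes: for each $h\in P$, apply $R_i\mathrel{+}=R_{i+h}$ for $i=1$ up to $L+k-h$. On the original input, $M$ would leave on $R_i$ the bit

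$$\sum_j\binom Lj s_{i+j}=\sum_j\binom Lj s_{L+i-j}=(\nabla^Ls)_{L+i}.$$

So $Ms=(u_1,\dots,u_k,Z)$, where $Z$ is a unitriangular function of $s_{k+1},\dots,s_{k+L}$.

After $\mathrm{Step}_k$, the wires hold $(Y(k),u_1,\dots,u_k)$. Both $Y(k)$ and $Z$ are invertible functions of the same $L$ bits, so a linear map on the lane turns $Y(k)$ into $Z$. Next, rotate the contents of $R_1,\dots,R_{L+k}$ by $L$ places to obtain $Ms$. Finally, apply $M^{-1}$. This proves property 3. All additions are performed by (A), which gives property 1.

*Cost.* Two sources are at most $2\rho$ apart. A lane wire is within $\ell+\rho$ of every $R_i$.

- The steps cost at most $k(\sigma+4\rho)$.
- A pass with gap $h$ has at most $k$ additions between sources, each costing at most $8\rho$. It has at most $h$ additions between the lane and a source, each costing at most $4(\ell+\rho)$. Its additions within the lane span each link at most $h$ times, so they cost at most $4h\ell$ together. Since $\sum_{h\in P}h=L$, the opening passes and $M^{-1}$ cost at most $16k\rho|P|+L(16\ell+8\rho)$ in total.
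- By (B), with each link operated by (A), the two lane maps cost at most $10L\sigma\le40L\ell$.
- Perform each cycle of the rotation by exchanging consecutive members. This uses at most one exchange of $R_i$ with $R_{i+L}$ for each $i$, with indices mod $L+k$. At most $k$ exchanges involve two sources, and at most $2L$ involve the lane. They cost at most $24k\rho+24L(\ell+\rho)$.

The sum is $k\sigma+(28+16|P|)k\rho+L(80\ell+32\rho)$. Property 4 follows from $1\le|P|\le\log_2(2L)$. ∎

Table 1 shows a small stream. The last wire holds each operand exactly, with no dependence on the lane's original data. This is what allows three streams to feed a Toffoli.

| After | $v_1$ | $v_2$ | Sources |
|---|---|---|---|
| Input | $y_1$ | $y_2$ | $x_1,\ x_2,\ x_3$ |
| Open | $y_1+y_2$ | $y_2$ | $x_1+y_1,\ x_2+y_2,\ x_3+x_1$ |
| Step 1 | $y_2+x_1$ | $x_1$ | unchanged |
| Step 2 | $x_1+x_2$ | $x_2$ | unchanged |
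| Step 3 | $x_2+x_3$ | $x_3$ | unchanged |

*Table 1: A stream with $L=2$ and $k=3$.*

## 5 Evaluation

We now assemble these parts into routers, count their gates, and prove a lower bound.

### 5.1 Frames on Lines, Trees and Grids

**Theorem 4.** *Any set of $m$ CZ and CCZ gates, even with shared operands, has an in-place circuit of cost at most $2W+4m+4n$ on a line, $2W+8m+6n$ on a tree, and $2W+8m+8n$ on a rectangular grid.*

*Proof.* On a tree, enter a frame and walk the root through all vertices in at most $2(n-1)$ moves. Apply each gate by Lemma 2 when the root first reaches its meeting point, and leave the frame at the end. The frame operations cost at most $6(n-1)$.

On a line, $n-1$ moves suffice, so the frame operations cost $4(n-1)$. Every meeting point is also an operand.

On a grid with $p$ rows and $q$ columns, put each column in a frame rooted in the first row. Move all column roots down together, and leave the column frames at the end. This costs $4q(p-1)$. While the roots are in row $i$, that row holds its input bits. Run the line's frame operations along it, which costs $4p(q-1)$ over all rows.

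During this pass the device is in the frame $F(T_i,c)$, where $T_i$ consists of row $i$ and all columns. Paths in $T_i$ to a vertex of row $i$ are shortest paths. Every vertex is the root at some time, so Lemma 2 applies to every gate. ∎

### 5.2 Streams on the Square Grid

A stream pays off when many operands travel between the same two regions. In a layer with large $W$, most operands can be grouped in this way.

**Theorem 5 (main result).** *Fix $r\ge2$. On an $N\times N$ grid with $n=N^2$, every layer of diagonal gates with at most $r$ operands each has an in-place circuit of cost at most*

$$W+O\bigl(n^{1/5}W^{4/5}\log n\bigr).$$

*The implied constant depends only on $r$. In particular, the bound holds for every layer of Toffoli and CNOT gates.*

*Proof.* One-qubit gates are free. For each power of two $d$, let class $d$ contain the gates with $d/2<D(g)\le d$. A nonempty class has $d<4rN$, so there are $O(\log n)$ classes. We compile them one after another.

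Fix a class with $\mu$ gates and total distance $W_d$. Put

$$\lambda=\log_2(2d),\qquad \rho=\left\lceil\left(\frac{nd^4}{\mu\lambda}\right)^{1/5}\right\rceil,\qquad J=25r\,(d/\rho)^2.$$

We claim that the class costs at most $W_d+O(\mu\rho\lambda)$.

Since $\mu\le n$, we have $J/\rho\le25r\lambda^{3/5}d^{-2/5}$. So $J\le\rho/4$ once $d$ exceeds a constant $d_0$ depending only on $r$. If $d\le d_0$ or $\rho>d/(4r)$, direct execution costs $O(d)=O(\rho)$ per gate, and the claim holds. We may therefore assume

$$J\le\rho/4,\qquad \rho\le d/(4r)<N.$$

*Cells.* Divide the rows into consecutive blocks of between $\rho$ and $2\rho-1$ rows, and do the same for the columns. This gives at most $n/\rho^2$ rectangular cells, each of diameter below $4\rho$. We process the cells one at a time.

Fix a cell $Q$ and consider the gates of the class whose meeting point lies in $Q$. Assign the $i$th operand of each gate to the stream $(i,A)$, where $A$ is the cell containing that operand. The operand is within distance $d$ of $Q$. The number of streams is therefore at most $r(2\lceil d/\rho\rceil+1)^2\le J$.

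*Lanes.* Give each stream $(i,A)$ its own row meeting $A$ and its own column meeting $Q$. A greedy choice works because $J\le\rho$. Draw a path that starts in $A$, follows the row to the column, and then follows the column to the farther of $Q$'s first and last rows.

This is a shortest path between its endpoints, and it has more than $\rho/2$ vertices. For any operand $a$ of the stream, with meeting point $c$, its length is at most $\operatorname{dist}(a,c)+8\rho$.

Two such paths use different rows and different columns, so they share at most two vertices. Form each lane by deleting from its path all vertices shared with other paths. At most $2J\le\rho/2$ vertices are deleted. The lanes are therefore nonempty and pairwise disjoint. Each starts within $\rho/2$ of $A$, ends within $\rho/2$ of $Q$, and satisfies

$$\sigma\le\operatorname{dist}(a,c)+10\rho,\qquad L,\ell=O(d).\tag{1}$$

*Obstructed gates.* The lanes contain $O(Jd)$ wires. Since the gates are disjoint, only $O(Jd)$ of the gates assigned to $Q$ have an operand on a lane. Execute these directly, at total cost $O(Jd^2)$, and remove their operands from the streams. All lanes and all remaining sources are now disjoint. Each source is within $5\rho$ of the start of its lane.

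*Execution.* Order the remaining gates of $Q$ arbitrarily, and list the sources of each stream in that order. Open all nonempty streams. For each gate in turn, advance each of its streams by one step.

By properties 1 and 2 of Lemma 3, the last wires of these lanes now hold the gate's operands. They are within $5\rho$ of one another, so direct execution there costs $O(\rho)$. After the last gate, close all streams. The circuit is correct by Section 2.1.

*Cost.* By Lemma 3 and (1), each streamed gate contributes at most

$$\sum_i\operatorname{dist}(a_i,c)+O(\rho\lambda)=D(g)+O(\rho\lambda).$$

The terms $O(L(\ell+\rho))$ of Lemma 3 and the obstructed gates contribute $O(Jd^2)$ per cell. Over all cells this is

$$O\!\left(\frac n{\rho^2}\,Jd^2\right)=O\!\left(\frac{nd^4}{\rho^4}\right)=O(\mu\rho\lambda),$$

by the choice of $\rho$. This proves the claim.

The quantity rounded up in the definition of $\rho$ is at least 1, and $\mu d\le2W_d$. Hence

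$$\mu\rho\lambda=O\bigl(n^{1/5}W_d^{4/5}\log^{4/5}n\bigr).$$

By concavity over the $O(\log n)$ classes, $\sum_dW_d^{4/5}=O(W^{4/5}\log^{1/5}n)$. Summing over the classes proves the theorem. ∎

### 5.3 Streams on Other Devices

**Theorem 6.** *Suppose a device has diameter $\Delta$ and its vertices can be partitioned into $B$ sets of diameter at most $\rho$, where $1\le\rho\le\Delta$. Every layer of $m$ Toffoli and CNOT gates has an in-place circuit of cost at most*

$$W+O\bigl(m\rho\log(2\Delta)+B^3\Delta^2\bigr).$$

*Proof.* Group the gates by the ordered list of sets containing their operands. There are at most $2B^3$ groups, and we process them one at a time.

In a group, choose a gate $g_0$ with the smallest $D$. Take shortest paths from its operands to its meeting point $c$, and remove $c$ from each path of positive length. By Section 2.2, this gives disjoint lanes, one starting at each operand of $g_0$. They end at or next to $c$, and their sweep costs sum to at most $D(g_0)$.

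Only $O(\Delta)$ gates of the group have an operand on a lane. Execute them directly, at total cost $O(\Delta^2)$. Stream the $i$th operands of the other gates through the $i$th lane, and apply each gate at the lane ends at cost $O(1)$. By Lemma 3, this costs at most $D(g_0)+O(\rho\log(2\Delta))$ per gate, plus $O(\Delta^2)$ for the group. Since $D(g_0)\le D(g)$ throughout the group, the bound follows. ∎

Square patches of the heavy-hex lattice, or of the repeated Johannesburg pattern of [1], have $\Delta=O(\sqrt n)$ and $B=O(n/\rho^2)$. Taking $\rho=\lceil n^{3/7}\rceil$ gives cost $W+O(n^{10/7}\log n)$.

### 5.4 A Lower Bound

For the lower bound we allow a stronger model. Each site may hold any number of clean ancillas and perform any local operation, including measurement. Classical communication and feedforward are free, and the ancillas at different sites start unentangled. Every CNOT between sites is counted, whether or not it is classically controlled. The proof applies the standard Schmidt-rank method [14, 15] to every cut.

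**Theorem 7.** *On a grid or tree, suppose such a circuit implements a layer of Toffoli and CNOT gates followed by any fixed permutation of the qubits. Suppose its output has fidelity $\langle\psi|\tau|\psi\rangle>1/2$ on every pure input, including inputs entangled with a reference. Here $\tau$ is the actual output and $\psi$ is the ideal one. Then the circuit contains at least $W$ CNOTs.*

*Proof.* Put the gates in diagonal form. Fix a cut that splits $\kappa$ gates and is crossed by $e$ CNOTs. Choose the input for each split gate as follows.

- If the permutation carries one of its operands across the cut, prepare that operand in a Bell pair with a reference on its starting side. Set the other operands to $|0\rangle$.
- Otherwise, set two operands on opposite sides to $|+\rangle$, and set the third, if there is one, to $|1\rangle$.

Set all remaining qubits to $|0\rangle$. This input is a product state across the cut. In the ideal output, each split gate contributes one maximally entangled pair across the cut. So $\psi$ has $2^\kappa$ equal nonzero Schmidt coefficients.

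A CNOT is a sum of two product operators, so it at most doubles the Schmidt rank. Local operations cannot increase the rank on any measurement branch. Thus $\tau$ is a mixture of states of Schmidt rank at most $2^e$.

The squared overlap of any such state with $\psi$ is at most the sum of the $2^e$ largest squared Schmidt coefficients of $\psi$. This is at most $2^{e-\kappa}$. Fidelity above $1/2$ therefore forces $e\ge\kappa$.

Sum over all cuts. Each CNOT is counted once, and each gate $g$ is counted $D(g)$ times. ∎

## 6 Results and Discussion

### 6.1 Streaming Attains the Optimal Gate Count to Leading Order

Let $\mathrm{OPT}$ be the minimum in-place cost of a layer of Toffoli and CNOT gates on the square grid. Theorems 5 and 7 give

$$1\le\frac{\mathrm{OPT}}W\le1+O\bigl((n/W)^{1/5}\log n\bigr).$$

This holds for every placement of the operands. When $W/(n\log^5n)\to\infty$, the ratio tends to 1. In that regime, ancillas, measurement and output permutations cannot improve the leading term. Table 2 compares the methods.

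| Method | CNOT count | Layout restored |
|---|---|---|
| Trios [1], each gate charged at its starting distance | $\ge 3W+2m$ | no |
| Two-CNOT exchanges [3], gate by gate | $4W$ | yes |
| Any SWAP schedule (Proposition 1) | $\ge\frac32(W-2m)$ | not required |
| Any SWAP schedule that returns the qubits | $\ge3(W-2m)$ | yes |
| Difference frames (Theorem 4) | $\le2W+8m+8n$ | yes |
| **Streams (Theorem 5)** | $\le W+O(n^{1/5}W^{4/5}\log n)$ | yes |
| Any circuit (Theorem 7) | $\ge W$ | not required |

*Table 2: Cost of a layer of $m$ Toffolis on the square grid. The first row ignores the displacement of later operands by earlier SWAPs. The third row bounds Trios with that effect included.*

For example, divide the grid into $\lfloor n/3\rfloor$ uniformly random triples. The expected width and height of a triple's bounding box are each $\sqrt n/2+O(1)$. Therefore

$$\mathbb E[\mathrm{OPT}]=\tfrac13n^{3/2}+O(n^{7/5}\log n).$$

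Three CNOTs per hop would cost $n^{3/2}$ to leading order. Every SWAP schedule costs at least $\frac12n^{3/2}-O(n)$ in expectation.

For a program of $t$ layers in a fixed layout, let $W$ be the total distance over all layers. Theorem 5 and concavity give cost $W+O((tn)^{1/5}W^{4/5}\log n)$.

### 6.2 Streaming Routes Larger Gates

Duckering et al. leave open how to gather more than three operands efficiently. For diagonal gates, Theorem 5 avoids the need to arrange them in any particular shape, since the lanes only have to end near one another.

For generic diagonal gates, the leading term is again optimal among in-place circuits. Suppose a cut divides a gate's $r$ operands into groups of $j$ and $r-j$. For almost every choice of phases, its $2^j\times2^{r-j}$ table of diagonal entries has full rank. Applied to $|+\rangle^{\otimes r}$, the gate then creates Schmidt rank $2^{\min(j,r-j)}$.

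The coordinatewise median lies on a side of every cut that holds at least half of the operands. Hence $\min(j,r-j)$ sums to $D(g)$ over all cuts. Ranks multiply over disjoint gates, so the rank-doubling argument again requires $W$ CNOTs. Multi-controlled NOT gates on four or more qubits are not generic, and for them we claim only the upper bound.

### 6.3 Sensitivity to Device Size

Theorem 5 is asymptotic. Its relative error decays slowly, and the bound of Lemma 3 is useful only when a lane carries many times more values than it has wires. We claim no gain on the 20-qubit devices of [1].

Theorem 4 applies at moderate sizes. Consider a full Toffoli layer, with $m=n/3$ and mean distance $\bar D=W/m$.

- On a line it costs at most $2\bar D+16$ per gate. This is below $4\bar D$ for $\bar D>8$, and below $3\bar D+2$ for $\bar D>14$.
- On a grid it costs at most $2\bar D+32$ per gate. The corresponding thresholds are $\bar D>16$ and $\bar D>30$.

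We have not optimized depth, so fewer gates need not give a higher success rate when idle errors dominate. Our optimality statement concerns one layer from a given placement, and a long program may still benefit from changing its layout. We also do not prove a matching lower bound for the other lattices of Section 5.3.

## 7 Conclusion

Trios saves communication by routing the operands of one Toffoli together. Routing a whole layer together also lowers the price of each hop. Difference frames bring it from three CNOTs to two with linear overhead. Streams bring it asymptotically to one, which is optimal on the square grid, while using only qubits that already hold data. Reducing the setup cost of streams and controlling their depth are the main steps toward using them on hardware.
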